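\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\Ka}{K^{\rm alg}}
\DeclareMathOperator{\spn}{span}

\title[Phaseless reconstruction of almost every complex signal]{Phaseless reconstruction of almost every complex signal: a complete characterization}
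\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Phaseless reconstruction asks for a vector $x\in\CC^n$, up to a unimodular factor, given the numbers $|\la x,f\ra|$, $f\in\F$. In dynamical sampling, $\F$ consists of the iterates of a few sensors under an operator. We determine exactly which finite families $\F$ allow the recovery of almost every complex signal. The criterion consists of a rank inequality and the absence of two explicit linear degeneracies, and it makes no genericity assumption on $\F$. We also characterize the real frames that recover almost every complex signal up to conjugation, which extends the Jackson--Jord\'an theorem on global rigidity in the plane from graphs to all real frames.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The phaseless reconstruction problem for almost every signal}
Let $\F=\{f_j:j\in E\}$ be a \emph{frame}, that is, a finite family of non-zero vectors that spans $\CC^n$, $n\ge2$. We say that $\F$ \emph{does phaseless reconstruction almost everywhere} (a.e.) if, for almost every $x\in\CC^n$, the only solutions $x'\in\CC^n$ of
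\begin{equation}\label{meas}
|\la x',f_j\ra|=|\la x,f_j\ra|,\qquad j\in E,
\end{equation}
are the unimodular multiples of $x$. Any other solution will be called a \emph{partner} of $x$.

For real frames and real signals, uniqueness is completely understood. All signals are determined exactly when $\F$ has the \emph{complement property}: whenever $\F$ is split in two, one of the parts spans \cite{BCE}. Almost all signals are determined exactly when the ranks of two non-empty complementary parts always add up to more than $n$ \cite{FMNW}.

In the complex case, the complement property does not guarantee uniqueness, even almost everywhere. It is known that a generic frame of $2n$ vectors does phaseless reconstruction a.e.\ \cite{BCE,HRWX}, and Xu \cite{Xu} recently showed that no frame of $2n-1$ vectors does. These results do not decide the question for a given frame of $2n$ or more vectors. To our knowledge, no complex counterpart of the criterion in \cite{FMNW} has been found.

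One structured class has been settled in a different language. If $\F$ consists of the vectors $e_i-e_j$, where $ij$ runs over the edges of a graph, then the measurements are the edge lengths of a planar framework. The graphs for which they determine a generic framework up to congruence were characterized by the combined work of Hendrickson \cite{He}, Connelly \cite{Co}, and Jackson and Jord\'an \cite{JJ}. That proof rests on an inductive construction of graphs. There is also a randomized rank test for generic global rigidity, due to Connelly \cite{Co} and Gortler, Healy and Thurston \cite{GHT}, which does not describe the obstructions.

\subsection{The problem in dynamical sampling}
In dynamical sampling \cite{ACMT}, the signal evolves under a matrix $A$ and is observed by sensors $\phi_i$ at the times $0,\dots,L_i$. The phaseless samples $|\la A^lx,\phi_i\ra|$ are those of the family
\begin{equation}\label{dyn}
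\F=\{(A^*)^l\phi_i:\ i\in\mathscr I,\ 0\le l\le L_i\}.
\end{equation}
Aldroubi, Krishtal and Tang \cite{AKT} asked for conditions on $A$, $\phi_i$ and $L_i$ that make recovery possible. They gave spectral conditions under which \eqref{dyn} has the complement property, and thereby obtained recovery of real signals. Sufficient conditions for complex signals were later found by polarization and by Prony's method \cite{BH1,BH2}. Since $A$ is dictated by the application, theorems about generic frames do not apply here. What is needed is a criterion that holds for every frame.

\subsection{Contributions and Organization}

\subsubsection{Contributions}
Theorem \ref{main} gives a necessary and sufficient condition for an arbitrary complex frame to do phaseless reconstruction a.e. When the condition fails, almost every signal has a partner. Theorem \ref{real} is the analogous statement for real frames and recovery up to conjugation. It contains the planar global rigidity theorem, and its proof uses no graph theory. Corollary \ref{comp} shows that the complement property is sufficient a.e., apart from two explicit exceptions. Corollary \ref{single} turns this into a condition on the spectrum of $A$ for a single sensor and the optimal number $2n$ of samples. All the results concern almost every signal; we make no claim about injectivity or stability.

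The starting point of the proof is that two generic signals with the same measurements have the same ``stresses'', an idea from \cite{Co,GHT}. We read a stress as a vector $\gamma$ for which the signal is a critical point of $\sum\gamma_j\log\la x,f_j\ra$. These critical points were studied in \cite{Va,OT}, and their discriminant in \cite{KKT}. We show that their Galois group acts by reflections on the multiplicative group they generate, and we classify the frames that share a discriminant. Weyl groups arise in a similar way from Gauss maps on abelian varieties \cite{Kr}. The main external input is an irreducibility theorem of Denham, Schulze and Walther \cite{DSW}.

\subsubsection{Organization}
Section \ref{NP} introduces the partition property, skeletons, and the language of codes. The main results are stated in Section \ref{Main} and proved in Section \ref{Proofs}.

\section{Notation and Preliminaries}\label{NP}

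\subsection{The partition property}
Throughout, $m=|E|$. For $F\subset E$ we let $F^c=E\setminus F$ and $r(F)=\dim\spn\{f_j:j\in F\}$.

\begin{definition}
The frame $\F$ has the \emph{partition property} if
\begin{equation}\label{pp}
\sum_{i=1}^k\big(2r(F_i)-1\big)\ge 2n
\end{equation}
for every partition of $E$ into $k\ge2$ non-empty sets $F_1,\dots,F_k$.
\end{definition}

The measurements indexed by $F_i$ carry at most $2r(F_i)-1$ real parameters, whereas a signal has $2n-1$. Thus \eqref{pp} asks that every such count leave a surplus. Sums of this kind give the rank of the planar rigidity matroid \cite{LY} and the dimension of a Hadamard product of two linear spaces \cite{Be}.

\subsection{Two degeneracies, and skeletons}

\begin{definition}
Let $\mathcal G$ be a finite family of non-zero vectors whose span has dimension $s$. We call $s$ the \emph{rank} of $\mathcal G$.
\begin{enumerate}
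\item $\mathcal G$ is \emph{essentially real} if some linear isomorphism of its span onto $\CC^s$ takes each of its vectors to a multiple of a real vector.
\item $\mathcal G$ is \emph{thin} if the matrices $gg^*$, $g\in\mathcal G$, span a space of dimension at most $2s-1$.
\end{enumerate}
\end{definition}

\begin{definition}
A partition $\mathscr P$ of $E$ is \emph{hinged} if, for each part $F$, the spans of $\{f_j:j\in F\}$ and $\{f_j:j\in F^c\}$ meet in a line $\CC g_F$. The family $\{g_F:F\in\mathscr P\}$ is then called a \emph{skeleton} of $\F$.
\end{definition}

A frame with the partition property is a skeleton of itself, for the partition into singletons. Skeletons are the pieces that occur in the $2$-sum decompositions of matroid theory \cite{Ox}.

\begin{examples}${}$
\begin{enumerate}
\item A frame in $\CC^2$ is essentially real exactly when its directions lie on a circle of the Riemann sphere.
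\item A union of two orthonormal bases is thin.
\item The frame $\{e_2,\ e_1+e_2,\ e_1-e_2,\ e_3,\ e_1+e_3,\ e_1+ie_3\}$ in $\CC^3$ has the partition property and is neither essentially real nor thin. Grouping the last three vectors gives the real skeleton $\{e_2,e_1+e_2,e_1-e_2,e_1\}$. Accordingly, when $x_1$ is real, replacing $x_2$ by $\bar x_2$ does not change the measurements.
\end{enumerate}
\end{examples}

\subsection{Codes}
A \emph{code} is a linear subspace $U\subset\CC^E$. The code of $\F$ is $\{(\la x,f_j\ra)_j:x\in\CC^n\}$, and we identify a signal with its image in this code. Vectors are multiplied and divided entrywise, and $\one_F$ is the indicator of $F$. We write $U\simeq V$ if $V=dU$ for some $d\in(\CC^\times)^E$. The \emph{dual} $U^\perp$ is taken with respect to the bilinear pairing $\sum x_jc_j$.

The restriction of $U$ to $F$ is denoted by $U_F$. The vectors of $U$ that vanish on $F$ form a code $U/F$ on $F^c$. We have $(U_F)^\perp=U^\perp/F^c$. For $j\in E$, the codes $U\bs j=U_{E\setminus j}$ and $U/j$ are the two \emph{minors} of $U$ at $j$.

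Let $S(F)\subset U^*$ be the span of the coordinate functionals indexed by $F$, let $r(F)=\dim S(F)$, and put
\[
\kappa(F)=\dim\big(S(F)\cap S(F^c)\big)=r(F)+r(F^c)-r(E).
\]
We shall often use the bilinear form
\[
B_F(x,c)=\sum_{j\in F}x_jc_j=-\sum_{j\in F^c}x_jc_j,\qquad x\in U,\ c\in U^\perp .
\]
It depends only on the restrictions $x_F$ and $c_{F^c}$. The functionals $B_F(\cdot,c)$ fill $S(F)\cap S(F^c)$. Hence $B_F$ has rank $\kappa(F)$, and $\kappa$ is the same for $U$ and $U^\perp$.

If $\kappa(F)=1$, let $\ell_F$ span $S(F)\cap S(F^c)$. By counting dimensions,
\begin{equation}\label{glue}
u\in U_F\text{ extends by zero to a vector of }U\quad\Longleftrightarrow\quad \ell_F(u)=0 .
\end{equation}
A partition $\mathscr P$ is hinged when $\kappa=1$ on its parts, and the code of the skeleton is $U_{\mathscr P}=\{(\ell_F(x))_{F\in\mathscr P}:x\in U\}$.

\begin{definition}
A code is \emph{connected} if $m\ge2$ and $\kappa(F)\ge1$ whenever $\emptyset\ne F\ne E$. It is \emph{$3$-connected} if, in addition, $m\ge4$ and $\kappa(F)\ge2$ whenever $|F|,|F^c|\ge2$. The same words are used for a frame and its code.
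\end{definition}

The partition property implies connectedness (take $k=2$). If $U$ is connected and $m\ge3$, then at least one of $U\bs j$, $U/j$ is connected, by a theorem of Tutte. If $U$ is $3$-connected, then both are \cite{Ox}.

For $z\in\CC^E$ with distinct entries, let $RS_k(z)$ consist of the vectors $p(z)$, where $p$ is a polynomial of degree less than $k$. A code $\simeq RS_k(z)$ is a \emph{Reed--Solomon code with nodes} $z$. Its dual is again such a code, and a M\"obius transformation of the nodes does not change the class.

\begin{lemma}\label{elem}
Let $U$ be a connected code of dimension $n$.
\begin{enumerate}
\item If $dU\subset U$, then $d$ is constant.
\item If $\bar U\simeq U$, then the frame of $U$ is essentially real. If $\bar U\simeq U^\perp$, it is thin.
\item For $j\notin F$, we have $\kappa_{U\bs j}(F)+\kappa_{U/j}(F)=\kappa(F)+\kappa(F\cup j)-1$.
\item If $z$ has distinct entries and $\dim(U+zU)\le n+1$, then $U\simeq RS_n(z)$.
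\end{enumerate}
\end{lemma}

\begin{proof}
(1) The indicator of a level set $F$ of $d$ is a polynomial in $d$, so $B_F=0$.

(2) If $\bar U=dU$, then $|d|$ is constant by (1), so we may write $d=a^2$ with $|a|=1$. The code $aU$ is then closed under conjugation. If $d\bar U=U^\perp$, then $m=2n$ and $\sum d_j|x_j|^2=0$ on $U$.

(3) This follows from the formula for $\kappa$.

(4) The conditions $zd,\dots,z^{n-1}d\in U$ impose, successively, at most one linear equation each on $d\in U$. So $d\,RS_n(z)\subset U$ for some $d\ne0$. As $U$ contains no coordinate vector, $d$ has more than $n$ non-zero entries. Hence the inclusion is an equality, and $d$ has no zero entry.
\end{proof}

We shall use the following two theorems.

\begin{theorem}[\cite{Ed}]\label{edm}
For a matroid on $C$ with rank function $r$, the convex hull of the indicators of its bases is $\{u:\sum_Cu_j=r(C),\ \sum_Fu_j\le r(F)\text{ for all }F\subset C\}$. For two matroids on $C$, the intersection of these polytopes is the convex hull of the indicators of the common bases.
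\end{theorem}

\begin{theorem}[\cite{DSW}]\label{dsw}
Let $U$ be $3$-connected. For $\omega\in\CC^E$, let $N_\omega=\{x\in U:\omega x\in U^\perp\}$ be the radical of the form $\sum\omega_jx_jx_j'$ on $U$. Then the variety $\mathcal S_U=\{\omega:\dim N_\omega\ge2\}$ is irreducible and has codimension $3$.
\end{theorem}

\section{Main Results}\label{Main}

\subsection{Arbitrary frames}

\begin{theorem}\label{main}
A frame $\F$ in $\CC^n$, $n\ge2$, does phaseless reconstruction a.e.\ if and only if
\begin{enumerate}
\item $\F$ has the partition property, and
\item no skeleton of $\F$ of rank at least $2$ is essentially real or thin.
\end{enumerate}
If either condition fails, then almost every signal has a partner.
\end{theorem}

The proof shows that it is enough to check (2) for the $3$-connected skeletons. A real frame cannot tell $x$ from $\bar x$. The next theorem says when this is the only further ambiguity.

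\begin{theorem}\label{real}
Let $\F\subset\R^n$, $n\ge3$, be a frame with no two vectors proportional. Almost every $x\in\CC^n$ is determined by \eqref{meas} up to a unimodular factor and conjugation if and only if $\F$ has the partition property, is $3$-connected, and is not thin.
\end{theorem}

\begin{remark}
Take a connected simple graph on $n+1\ge4$ vertices and its frame $\{e_i-e_j\}$ in the space of vectors with zero sum. The matrices $ff^*$ are linearly independent, so the partition property rules out thinness. By the rank formula of \cite{LY}, that property says that the planar rigidity matroid is connected. Theorem \ref{real} thus states that the graph is generically globally rigid in the plane if and only if it is $3$-connected and its rigidity matroid is connected. This is the theorem of \cite{He,Co,JJ}.
\end{remark}

\begin{corollary}\label{comp}
A frame with the complement property in $\CC^n$, $n\ge2$, does phaseless reconstruction a.e.\ if and only if it is neither essentially real nor thin. In particular, this holds for every frame of at least $2n-1$ vectors any $n$ of which are independent.
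\end{corollary}

\subsection{Space-time samples}
Applied to the non-zero vectors of \eqref{dyn}, Theorem \ref{main} decides the a.e.\ problem for every matrix, every finite set of sensors, and all finite $L_i$. Corollary \ref{comp} applies whenever the spectral conditions of \cite{AKT} give the complement property. For one sensor, the two exceptions can be read off from the eigenvalues.

\begin{corollary}\label{single}
Let $A\in\CC^{n\times n}$, $n\ge2$, have distinct non-zero eigenvalues $\lambda_1,\dots,\lambda_n$, and let $\phi$ be cyclic for $A^*$. Assume one of the following:
\begin{enumerate}
\item[(a)] $L\ge2n-1$, and any $n$ of the vectors $\phi,A^*\phi,\dots,(A^*)^{2n-2}\phi$ are independent;
\item[(b)] $L\ge n^2-1$, and no ratio $\lambda_i/\lambda_j$, $i\ne j$, is a root of unity.
\end{enumerate}
Then the samples $|\la A^lx,\phi\ra|$, $0\le l\le L$, determine almost every $x\in\CC^n$ up to a unimodular factor if and only if the products $\lambda_i\bar\lambda_j$ take at least $2n$ values and the spectrum is not symmetric about any line through the origin.
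\end{corollary}

The independence in (a) holds for the iteration regular matrices of \cite{AKT}.

\section{Proofs for Section \ref{Main}}\label{Proofs}

\subsection{Necessity}
We use the degree modulo $2$, as in \cite{He,GHT,Xu}.

\begin{lemma}\label{parity}
Let $g:M\to N$ be a proper real-analytic map of connected manifolds. Assume that $\dim N<\dim M$, or that $\dim N=\dim M$ and $g$ is not onto. Then almost every point of $M$ has the same image as some other point.
\end{lemma}

\begin{proof}
The map has its maximal rank almost everywhere. If this rank is less than $\dim M$, use the rank theorem. Otherwise, by Sard's theorem, almost every point lies over a regular value. The degree of $g$ modulo $2$ is zero, so the fibers over regular values have even cardinality.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $U$ be the code of $\F$, and suppose that $F_1,\dots,F_k$ violate \eqref{pp}. Let $M$ consist of the $[x]\in\PP U$ with all $x_{F_i}\neq0$. Send $[x]$ to the points $[x_{F_i}]$ together with the numbers $\|x_{F_i}\|^2/\|x\|^2$. This is a proper map into the product $N$ of the spaces $\PP(U_{F_i})$ and an open simplex, and
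\[
\dim N=\sum_i(2r(F_i)-1)-1\le\dim M .
\]
If equality holds, then $\sum r(F_i)>n$, so some $u\in U_{F_i}$ does not extend by zero to a vector of $U$. Extensions of $u$ cannot then be arbitrarily small off $F_i$, and the map is not onto. By Lemma \ref{parity}, almost every $x$ has a partner, which is proportional to $x$ on each $F_i$.

Next, let $W=U_{\mathscr P}$ be the code of a skeleton of rank at least $2$. If the skeleton is essentially real, conjugation gives a partner to almost every $w\in W$. If it is thin, the same follows from Lemma \ref{parity} applied to $[w]\mapsto|w|^2/\|w\|^2$, which maps $\PP W$ into an affine space of no larger real dimension. So for almost every $x\in U$ there are $z\in U$ and unimodular numbers $\theta_F$, not all equal, with $\ell_F(z)=\theta_F\ell_F(x)$ for $F\in\mathscr P$. By \eqref{glue}, each $\one_F(\theta_Fx-z)$ lies in $U$. Hence $\sum\theta_F\one_Fx$ lies in $U$, and it is a partner of $x$.
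\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{real}]
Suppose that $\F$ is thin, and view $g([x])=|x|^2/\|x\|^2$ as a map $\PP U\to\R^{2n-2}$. If its rank is everywhere less than $2n-2$, almost every point lies in an infinite fiber. Otherwise, let $Y$ be the image of the real points. It is compact and semialgebraic of codimension at least $n-1\ge2$, so its complement is connected. Conjugation acts freely over this complement, and $g$ induces a proper map on the quotient that is not onto. The argument of Lemma \ref{parity} gives almost every $x$ a partner that is not proportional to $\bar x$.

Suppose that $\F$ is not thin and \eqref{pp} fails. Then $m\ge2n$, so some $F_i$ has rank at least $2$. The partner constructed above is proportional to $x$ on $F_i$, so for almost every $x$ it is not proportional to $\bar x$.

Finally, suppose that \eqref{pp} holds, but $\kappa(F)=1$ with $|F|,|F^c|\ge2$. Take $\ell_F$ real and rotate $x$ so that $\ell_F(x)$ is real. By \eqref{glue}, $(\bar x_F,x_{F^c})\in U$. Both sides have rank at least $2$, so this vector is almost never proportional to $x$ or $\bar x$.
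\end{proof}

\subsection{Critical points}
Write $\gamma(F)=\sum_{j\in F}\gamma_j$ and $\Gamma=\{\gamma\in\CC^E:\gamma(E)=0\}$. For a connected code $U$, let
\[
X_U=\{x\otimes c:0\ne x\in U,\ 0\ne c\in U^\perp\},\qquad \pi:X_U\to\Gamma,\quad \pi(x\otimes c)=xc .
\]
The variety $X_U$ is smooth and irreducible, of dimension $m-1=\dim\Gamma$. The map $\pi$ is dominant. This is clear for $m=2$. For $m\ge3$, one of the minors at $j$ is connected, so by induction the closure of the image contains the hyperplane $\gamma_j=0$. That closure is irreducible and is not contained in the hyperplane.

Call $x\otimes c$ \emph{full} if $xc$ has no zero entry. At a full point, the space
\[
Z(x,c)=\{\xi\in\CC^E:\ \xi x\in U,\ \xi c\in U^\perp\}
\]
is the annihilator of the image of $d\pi$. Moreover, $\xi\mapsto(\xi x,-\xi c)$ identifies $Z(x,c)/\CC\one$ with $\ker d\pi$.

Let $K=\CC(\Gamma)$, let $\Ka$ be an algebraic closure, and let $G$ be its Galois group over $K$. With $\gamma\in K^E$ denoting the generic point of $\Gamma$, put
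\[
\mathcal T=((\Ka)^\times)^E/(\Ka)^\times,\qquad \Omega_U=\{x\in\mathcal T:\ x\in U,\ \gamma/x\in U^\perp\},
\]
where scalars are extended to $\Ka$. The elements of $\Omega_U$ are the critical points of $\sum\gamma_j\log x_j$ on $\PP U$. If $U$ is not connected, there are none. If $U$ is connected, $\Omega_U$ is the generic fiber of $\pi$. It is then a non-empty finite $G$-orbit, and for each of its elements $x\otimes(\gamma/x)$ is a generic point of $X_U$. Note that $\Omega_{U^\perp}=\gamma/\Omega_U$, and that $|\Omega_U|=1$ for connected codes with $m\le3$.

Let $\mathcal L$ be the quotient of $\mathcal T$ by the image of $(\CC^\times)^E$. It is a vector space over $\Q$, which we write \emph{additively}. The set $\Omega_U$ injects into $\mathcal L$: if $x$ and $dx$ both belong to it, then $dU=U$, and Lemma \ref{elem}(1) applies.

The next lemma turns a failure of uniqueness into a linear relation in $\mathcal L$.

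\begin{lemma}\label{fiber}
Let $U$ be the code of a frame with the partition property, and let $V=\bar U$. There are $x\in\Omega_U$ and $y\in\Omega_V$ such that $(x,y)$ is a generic point of $\PP U\times\PP V$. Every $\Ka$-point $(x',y')$ of $\PP U\times\PP V$ with $x'y'=xy$ lies in $\Omega_U\times\Omega_V$.
\end{lemma}

\begin{proof}
For general $(x,y)\in U\times V$, put $T=T(x,y)=x^{-1}U+y^{-1}V$. Then $T^\perp\subset\Gamma$.

\emph{Step 1: $\dim T=2n-1$, and the spaces $T^\perp$ span $\Gamma$.} Call $C\subset E$ \emph{tight} if it is minimal among the non-empty sets with $|C|\ge2r(C)$. Then $|C|=2r(C)$. For $t\in\CC^C$, let $P(t)$ be the determinant of the map $U_C\oplus V_C\to\CC^C$, $(x,y)\mapsto x-ty$. By Laplace expansion, its monomials are the $\prod_{j\in B}t_j$ for which both $B$ and $C\setminus B$ are bases of $C$. The point $\frac12\one$ satisfies $\sum_Fu_j<r(F)$ and $\sum_F(1-u_j)<r(F)$ for all proper non-empty $F\subset C$. By Theorem \ref{edm}, applied to the matroid on $C$ and its dual, the Newton polytope of $P$ has dimension $|C|-1$.

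This has two consequences. First, $P$ is irreducible, since its factors would be homogeneous in disjoint sets of variables. Second, $\sum b_jt_j\partial_jP$ vanishes on $\{P=0\}$ only for constant $b$. So at a general zero $t$ of $P$, the vector $t\nabla P(t)$ has no zero entry, and the map has corank one. If $(x,y)$ spans its kernel and $c$ annihilates its range, then $t\nabla P(t)$ is proportional to $cx=cty$. Thus $t=x/y$, and by counting dimensions $([x],[y])$ is a general point of $\PP(U_C)\times\PP(V_C)$. We conclude that $x^{-1}U_C\cap y^{-1}V_C=\CC\one$, and that $T^\perp$ contains $t\nabla P(t)$. As $(x,y)$ varies, these vectors span all vectors of $\Gamma$ supported on $C$.

Let $F_1,\dots,F_k$ be the connected components of the hypergraph of tight sets on $E$, isolated points included. On each of them the intersection above again consists of the constants, so $\dim T_{F_i}=2r(F_i)-1$. Choose $I_i\subset F_i$ of this size with $T_{I_i}=\CC^{I_i}$. The union of the $I_i$ contains no tight set, so it has fewer than $2n$ elements. By \eqref{pp}, $k=1$, and the claim follows.

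\emph{Step 2: the spaces $T^\perp$ sweep out a dense subset of $\Gamma$.} The triples $([x],[y],\gamma)$ with $(x,y)$ general and $\gamma\in T^\perp$ form a smooth irreducible variety $\mathcal N$ of dimension $m-1$. Let $\Sigma\subset\Gamma$ be the closure of its image, and let $e$ be the codimension of $\Sigma$. By Step 1, $([x],[y])\mapsto[t]=[x/y]$ is an immersion. On $\mathcal N$ we have $\sum\gamma_j\,d\log t_j=0$, and hence
\[
\sum d\gamma_j\wedge d\log t_j=0 .
\]
So along a general fiber of $\mathcal N\to\Sigma$, which has dimension $e$, the form $d\log t$ takes values in the $e$-dimensional space $\mathfrak t=(T_\gamma\Sigma)^\perp/\CC\one$. The image of the fiber therefore contains an open piece of a coset of $\exp\mathfrak t$. That image is algebraic of dimension $e$, so $\exp\mathfrak t$ is an algebraic torus and $\mathfrak t$ is defined over $\Q$. By continuity, $T_\gamma\Sigma$ is locally constant. Thus the cone $\Sigma$ is a linear space, and $\Sigma=\Gamma$ by Step 1.

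\emph{Step 3.} Take a $\Ka$-point of $\mathcal N$ over the generic $\gamma$. It is a generic point of $\mathcal N$, which gives $x$ and $y$. By Step 1, the closure $Y$ of the set of products $[xy]$ has dimension $2n-2$. Hence any $(x',y')$ with the same product is generic too. The tangent space of the cone over $Y$ at $xy$ equals both $xyT(x,y)$ and $xyT(x',y')$. So $\gamma\in T(x',y')^\perp$, as required.
\end{proof}

\subsection{Local monodromy}
A \emph{place} over an irreducible hypersurface $\Delta\subset\Gamma$ is a valuation $v$ of $\Ka$ that extends the order of vanishing along $\Delta$. A tilde denotes reduction to the residue field, which is an algebraic closure of $\CC(\Delta)$. The inertia group $I_v\subset G$ consists of the elements that preserve $v$ and act trivially on the residue field.

We use three standard facts. Places over the same hypersurface are conjugate. Hensel's lemma holds for $v$, that is, points lift uniquely along \'etale maps. Finally, by purity of the branch locus and simple connectivity of $\Gamma$, the inertia groups generate every finite Galois group over $K$.

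One inequality controls how critical points degenerate. Let $v$ be any valuation that is trivial on $\CC$, and let $x\in U$, $c\in U^\perp$ have non-zero entries with $v(x_jc_j)\ge0$. Since $B_F$ depends only on $x_F$ and $c_{F^c}$,
\begin{equation}\label{level}
v\Big(\sum_{j\in F}x_jc_j\Big)\ \ge\ \min_{j\in F}v(x_j)-\max_{j\in F^c}v(x_j).
\end{equation}
The right side is positive if $F$ is a proper non-empty set of the form $\{j:v(x_j)>t\}$. Below, the vector $v(x)$ is always taken modulo constants.

\begin{lemma}\label{boundary}
Let $U$ be connected, $m\ge3$, let $v$ be a place over $\Delta$, and let $x\in\Omega_U$.
\begin{enumerate}
\item If $v(x)\ne0$, then $v(x)=\one_F$ and $\Delta=\{\gamma(F)=0\}$ for some $F$, and $I_v$ fixes $x$.
\item If, moreover, $|F|,|F^c|\ge2$, then $U_F$ and $(U^\perp)_{F^c}$ are connected. At most $|\Omega_{U_F}|\,|\Omega_{U/F}|$ critical points satisfy $v(x)=\one_F$.
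\item If $\Delta=\{\gamma_j=0\}$, then $I_v$ fixes $x$, and $v(x)$ is $0$ or $\one_j$. Dropping the $j$-th entry and reducing maps the points of the first kind bijectively onto $\Omega_{U\bs j}$, and those of the second kind bijectively onto $\Omega_{U/j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=\gamma/x$. Distinct nested proper subsets define distinct hyperplanes $\gamma(F)=0$. So if $v(x)\ne0$, then \eqref{level} gives $v(x)=k\one_F$ with $0<k\le1$, and $\Delta=\{\gamma(F)=0\}$.

Let $\Delta=\{\gamma_j=0\}$. The case $F=E\setminus j$ is impossible, because $x_j$ is a linear combination of the other entries. So $v(x)=k\one_j$ with $0\le k\le1$, and $x\otimes c$ reduces to a point of $X_U$ over the generic point of $\Delta$. This is a generic point of one of the divisors $\{c_j=0\}\cong X_{U\bs j}$ and $\{x_j=0\}\cong X_{U/j}$. If such a divisor dominates $\Delta$, then $\pi$ is \'etale at its generic point, since $x_jc_j$ vanishes there to first order. Now (3) follows from Hensel's lemma.

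Let $|F|,|F^c|\ge2$. Splitting $E$ into $F$ and $F^c$, write $x=(\varepsilon x_1,x_2)$ and $c=(c_1/\varepsilon,c_2)$, where $v(\varepsilon)=k$ and the entries of $x_i,c_i$ are units. Reduction gives
\[
\tilde x_1\in U_F,\qquad \tilde c_1\in(U_F)^\perp,\qquad \tilde x_2\in U/F,\qquad\tilde c_2\in(U/F)^\perp=(U^\perp)_{F^c}.
\]
The products $\tilde x_1\tilde c_1$ and $\tilde x_2\tilde c_2$ are independent generic vectors of sum zero. So $U_F$ and $U/F$ are connected, $\tilde x_1\in\Omega_{U_F}$, and $\tilde x_2\in\Omega_{U/F}$. Also, $[\tilde x_1]$ and $[\tilde c_2]$ are independent generic points, whence $B_F(\tilde x_1,\tilde c_2)\ne0$. From
\begin{equation}\label{neck}
\gamma(F)=\varepsilon B_F(x_1,c_2)
\end{equation}
we get $k=1$.

It remains to show that $[\tilde x_1]$ and $[\tilde x_2]$ determine $x$, since these data are preserved by $I_v$. Let $x'=ax$ be another critical point with the same data, and put $c'=c/a$. Normalize one entry of $a$ to be $1$. The vector $\tilde a$ is constant on $F$ and on $F^c$, and \eqref{neck} shows that the two constants agree. So $a=\one+\delta\xi$, where $v(\delta)>0$ and $\tilde\xi$ is not constant. We have $\xi x\in U$ and $\xi c'\in U^\perp$. Reduce these relations as above. Since $\pi$ is generically \'etale for $U_F$ and for $U/F$, the vector $\tilde\xi$ is constant on $F$ and on $F^c$. Comparing \eqref{neck} for $x$ and $x'$ gives $B_F(\xi x_1,c_2')=B_F(x_1,\xi c_2')$, so these two constants agree as well. This is a contradiction.
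\end{proof}

Call $\Delta$ a \emph{branch divisor} of $U$ if the inertia groups over it act non-trivially on $\Omega_U$. Call an irreducible divisor $D\subset X_U$ a \emph{fold} if $d\pi$ is singular on $D$ and $D$ dominates a hypersurface. If $v(x)=0$, then $x\otimes(\gamma/x)$ reduces to a generic point of a divisor that dominates $\Delta$. Thus, by Lemma \ref{boundary} and Hensel's lemma, $I_v$ can move $x$ only if $x$ reduces to a generic point of a fold. Such a point is full.

\begin{lemma}\label{fold}
Let $\Delta$ be dominated by a fold of a connected code. Then $\Delta$ is a branch divisor of this code, and it is none of the hyperplanes $\gamma(F)=0$. For every place $v$ over $\Delta$ there is $\alpha_v\in\mathcal T$ such that
\[
\tau x/x\in\{1,\alpha_v,\alpha_v^{-1}\}
\]
for all $\tau\in I_v$, \emph{all} connected codes $U$ on $E$, and all $x\in\Omega_U$.
\end{lemma}

\begin{proof}
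Fix a polynomial $P$ on $\CC^E$ that restricts to a reduced equation of $\Delta$ in $\Gamma$. Put $\xi=\nabla P$ and $\mu_k=\sum\gamma_j\xi_j^k$. At a general point of a fold $D$ over $\Delta$, the image of $d\pi$ is the tangent space of $\Delta$. Therefore
\begin{equation}\label{Z}
Z(x,c)=\spn\{\one,\xi\},
\end{equation}
and $\mu_0=\mu_1=\mu_2=0$ on $\Delta$. If $\Delta=\{\gamma(F)=0\}$, then \eqref{Z} gives $\one_Fx\in U$ and $\one_Fc\in U^\perp$ on $D$. These conditions have total codimension $2\kappa(F)\ge2$, which is impossible.

We claim that $\mu_3\not\equiv0$ on $\Delta$. The vector fields $w_a=\gamma\xi^{a-1}$ satisfy $w_a(\mu_b)=\mu_{a+b-1}+b\,\nabla^2P(w_a,w_b)$, so
\[
a\,w_a(\mu_b)-b\,w_b(\mu_a)=(a-b)\mu_{a+b-1}.
\]
Suppose that $\mu_0,\dots,\mu_k$ vanish on $\Delta$ for some $k\ge3$. Then $w_k$ and $w_2$ are tangent to $\Delta$, so $\mu_{k+1}$ vanishes too. Thus, if $\mu_3\equiv0$, all the $\mu_k$ vanish. Then $\gamma(F)=0$ for each level set $F$ of $\xi$, which we have just excluded.

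It follows that the map
\[
\psi:\Delta\times\CC\to\Gamma,\qquad \psi(\delta,u)=\delta\,(\one-u\,\xi(\delta)^2),
\]
is \'etale at the generic point of $\Delta\times0$. So there is a unique $(\delta,u)$ that reduces to $(\tilde\gamma,0)$ and satisfies $\psi(\delta,u)=\gamma$. It is fixed by $I_v$, and $v(u)=1$. Choose $s=\sqrt u$ and put
\[
\alpha_v=\frac{\one-s\,\xi(\delta)}{\one+s\,\xi(\delta)} .
\]
No code enters this definition.

Now let $x\in\Omega_U$ reduce to a generic point of a fold $D$ of $U$. Consider
\[
D\times\CC\to X_U,\qquad (x_0\otimes c_0,\sigma)\mapsto(\one+\sigma\xi)x_0\otimes(\one-\sigma\xi)c_0,\qquad \xi=\xi(x_0c_0).
\]
This map is \'etale at the generic point of $D\times0$, because $\ker d\pi$ is transversal to $D$. Its composition with $\pi$ is $\psi(x_0c_0,\sigma^2)$. Lifting $x\otimes(\gamma/x)$, we find that $x=(\one\pm s\xi(\delta))x_0$ with $x_0c_0=\delta$. As $D\to\Delta$ is generically \'etale, $x_0$ is fixed by $I_v$. Each $\tau\in I_v$ sends $s$ to $\pm s$, and both signs occur since $v(s)=1/2$. The lemma follows.
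\end{proof}

\subsection{Branch divisors}

\begin{lemma}\label{common}
Let $U,V$ be connected codes on $E$. If $x-x'=y-y'\neq0$ in $\mathcal L$ for some $x,x'\in\Omega_U$ and $y,y'\in\Omega_V$, then $U$ and $V$ have a common branch divisor.
\end{lemma}

\begin{proof}
Since $\Omega_U$ is one orbit, the average of the conjugates of $x-x'$ is zero. So this element is not invariant, and some inertia element moves it. That inertia element acts non-trivially on both $\Omega_U$ and $\Omega_V$.
\end{proof}

A \emph{conormal} of $\Delta$ at a smooth point is a non-constant $\xi\in\CC^E$ that annihilates the tangent space. The level sets of a general conormal form a partition $\mathscr P(\Delta)$ of $E$.

\begin{lemma}\label{three}
A $3$-connected code $U$ has exactly one fold $D_U$, and hence exactly one branch divisor $\Delta_U$. The partition $\mathscr P(\Delta_U)$ consists of singletons.
\end{lemma}

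\begin{proof}
By Lemma \ref{boundary}(3), $|\Omega_U|\ge2$, so there is a fold. At its general point, $\omega=c/x$ has the two-dimensional radical $N_\omega=xZ(x,c)$. By Theorem \ref{dsw}, the full points $x\otimes\omega x$ with $\dim N_\omega=2$ and $x\in N_\omega$ form an irreducible set. The differential $d\pi$ is singular on it, so its closure is the only fold.

Suppose that $\xi_i=\xi_j$ for a general conormal, with $i\ne j$. Then every $\alpha_v$ over $\Delta_U$ has equal entries at $i$ and $j$, so $x_j/x_i$ is the same for all $x\in\Omega_U$. But at a place over $\gamma_j=0$, its valuation takes both values $0$ and $1$.
\end{proof}

\begin{lemma}\label{skel}
Let $\Delta$ be a branch divisor of a connected code $U$, and let $\mathscr P=\mathscr P(\Delta)$. Then $\mathscr P$ is hinged, $U_{\mathscr P}$ is $3$-connected, and $\Delta$ is the preimage of $\Delta_{U_{\mathscr P}}$ under $\gamma\mapsto(\gamma(F))_{F\in\mathscr P}$.
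\end{lemma}

\begin{proof}
We use induction on $m$. For $m\le3$ there is no branch divisor, and for $3$-connected $U$ we have Lemma \ref{three}. Otherwise $\kappa(F)=1$ for some $F$ with $|F|,|F^c|\ge2$. Let $U'$ and $U''$ consist of the vectors $(x_F,\ell_F(x))$ and $(x_{F^c},\ell_F(x))$, $x\in U$. For $J\subset F$,
\begin{equation}\label{modular}
S(J)\cap S(J^c)=S(J)\cap\big(S(F\setminus J)+\CC\ell_F\big).
\end{equation}
Thus $U'$ is connected, and similarly so is $U''$.

A vector $c$ lies in $U^\perp$ exactly when $(c_F,c_*)\in U'^\perp$ and $(c_{F^c},-c_*)\in U''^\perp$ for some $c_*$. If $xc=\gamma$, then $c_*\ell_F(x)=\gamma(F^c)\ne0$. With \eqref{glue}, this gives a $G$-equivariant bijection $\Omega_U\cong\Omega_{U'}\times\Omega_{U''}$, where the factors are formed with the generic vectors $(\gamma_F,\gamma(F^c))$ and $(\gamma_{F^c},\gamma(F))$. Hence $\Delta$ is the preimage of a branch divisor of one of the two codes, say $U'$. Its conormals are those of that divisor, with the last entry repeated on $F^c$. The induction hypothesis and \eqref{modular} complete the proof.
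\end{proof}

\subsection{Codes with the same branch divisor}
We first treat two special situations.

\begin{lemma}\label{RS}
Let $U,V$ be $3$-connected with $\Delta_U=\Delta_V$. If $U$ is a Reed--Solomon code with nodes $z$, then so is $V$.
\end{lemma}

\begin{proof}
For $U$, the map $\pi$ is multiplication of polynomials. Its fold consists of the pairs with a common root $t$, and the conormal there is $1/(z-t)$. By \eqref{Z}, a general point of $D_V$ has the form $(z-t)x\otimes(z-t)c$, where $x,zx\in V$ and $c,zc\in V^\perp$. Such $x$ and $c$ form the two kernels of the form $\sum z_jx_jc_j$ on $V\times V^\perp$. If $\rho$ is the rank of this form, then $m-2=\dim D_V\le m-2\rho$. So $\rho\le1$, and Lemma \ref{elem}(4) applies.
\end{proof}

\begin{lemma}\label{translate}
Let $U,V$ be $3$-connected codes on $E$. If $\Omega_V$ is a translate of $\Omega_U$ in $\mathcal L$, then $V\simeq U$ or $V\simeq U^\perp$.
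\end{lemma}

\begin{proof}
\emph{Step 1: the form of the translation.} The translation $H$ is the difference of the barycenters, so it is $G$-invariant. Taking norms, we see that a power of it is represented by a vector of rational functions on $\Gamma$. Such functions are determined up to constants by their valuations. By Lemma \ref{boundary}, $H$ is therefore represented by
\[
H_j(\gamma)=\prod_{F\ni j}\gamma(F)^{k_F},\qquad k_F\in\mathbb Z,
\]
where $F$ runs over one set from each complementary pair. We put $k_{F^c}=-k_F$. After rescaling $V$, we have $\Omega_V=H\Omega_U$ in $\mathcal T$. If all $k_F$ vanish, then $U$ and $V$ share a generic point and coincide. So assume that $k_{F_0}\ne0$.

If $k_F\ne0$, then $|F|,|F^c|\ge3$. Indeed, over $\gamma_j=0$ both valuations $0$ and $\one_j$ occur for both codes. For a two-element set $F$, Lemma \ref{boundary}(2) would give two proportional coordinates in one of $U,U^\perp,V,V^\perp$, contrary to $3$-connectivity.

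\emph{Step 2: a relation among indicators.} Off the hyperplanes $\gamma(F)=0$, the map $x\otimes c\mapsto Hx\otimes c/H$ is an isomorphism of $X_U$ onto $X_V$ that commutes with $\pi$. It carries $D_U$ to $D_V$. Take a general point $x\otimes c\in D_U$ over $\gamma$, its image $y\otimes c'$, and the conormal $\xi$. For small $s$, the points
\[
(\one+s\xi)x\otimes(\one+s\xi)c\qquad\text{and}\qquad(\one+s\xi)y\otimes(\one+s\xi)c'
\]
lie in $D_U$ and $D_V$, because their spaces $Z$ contain $\xi/(\one+s\xi)$. Both lie over $\gamma(\one+s\xi)^2$. As $\pi$ is locally injective on $D_V$, they correspond to each other. Hence $H(\gamma(\one+s\xi)^2)$ is proportional to $H(\gamma)$.

In other words, for general $\omega\in\mathcal S_U$, the point $[H(\omega x^2)]$ does not depend on $x\in N_\omega$. Let $Q_F(x)=\sum_{j\in F}\omega_jx_j^2$. By Lemma \ref{fold}, these are non-zero quadratic forms on the plane $N_\omega$. Taking orders at a zero $[x]$ of $Q_{F_0}$, we obtain
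\begin{equation}\label{dep}
\sum_Fk_F\operatorname{ord}_{[x]}(Q_F)\,\one_F\in\CC\one .
\end{equation}
Let $C$ be an irreducible component of $\{([\omega],[x]):x\in N_\omega,\ Q_{F_0}(x)=0\}$ that dominates $\PP\mathcal S_U$. It has dimension $m-4$.

\emph{Step 3: at a general point of $C$, the vector $x$ has no zero entry.} By Lemma \ref{three}, the coordinate functionals on a general $N_\omega$ are non-zero and pairwise non-proportional. So if the claim fails, then $x_j=0$ on $C$ for exactly one $j$. The pair $([x],[\omega x])$ determines $[\omega]$ off $j$. It also determines $\omega_j$, since changing that entry shrinks the radical to $N_\omega\cap\{x_j=0\}$. By counting dimensions, these pairs are dense in $\{x_j=c_j=0\}\subset\PP U\times\PP U^\perp$.

Replacing $F_0$ by its complement if necessary, let $j\in F_0$. Both $B_{F_0}$ and $B_{F_0\setminus j}$ vanish on $\{x_j=c_j=0\}$, so both have the shape $x_ja(c)+b(x)c_j$. Both have rank at least $2$. For the second form, this gives $x_j\in S(F_0\setminus j)$, so some $c\in U^\perp$ supported on $F_0$ has $c_j\ne0$. For the first, it shows that on $U^\perp$ the coordinate $c_j$ is a combination of the coordinates in $F_0^c$. These statements contradict each other.

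\emph{Step 4: the set $E$ is small.} Let $\hat C\subset X_U$ be the cone over the pairs $([x],[\omega x])$ from $C$. By Step 3, its general point is full and its dimension is $m-3$. At that point $Z(x,c)=\spn\{\one,\xi\}$, where $\xi$ has distinct entries. Let $W$ be the span of all $\one_F$ such that $\gamma(F)=0$ on $\pi(\hat C)$; it contains $\one$. The relation \eqref{dep} involves only such sets, and it involves at least three of them. So $\dim W\ge3$. Also $\pi(\hat C)\subset W^\perp$ has dimension $m-3$ or $m-4$, so $\dim W\le4$.

We claim that $\xi\in W$. If $\dim\pi(\hat C)=m-3$, then $\pi(\hat C)$ is dense in $W^\perp$, and $\xi$ annihilates its tangent space. Otherwise our point lies on a curve of full points along which $xc=\gamma$ is constant. By \eqref{level}, $v(x)\in W$ for every valuation of the function field of this curve. So for each integer vector $b\in W^\perp$, the function $\prod x_j^{b_j}$ has no zeros or poles on the completed curve and is constant. Since $d\log x$ equals $\xi$ up to a factor and an additive constant, the claim follows.

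Thus $W$ separates the points of $E$. It is spanned by $\one$ and at most three other indicators, so $m\le8$.

\emph{Step 5: the remaining configuration.} From \eqref{dep}, extract a relation modulo $\one$ of minimal support, with the same signs as in \eqref{dep}. It involves three or four sets. If there are three, then up to complements they partition $E$, and $m\ge9$ by Step 1. So there are four, $F_1,\dots,F_4$. After passing to complements, we may assume that all the coefficients, and hence all $k_{F_i}$, are positive.

The indicators of $F_1,F_2,F_3$ embed $E$ in $\{0,1\}^3$. The sets $F_4$ and $F_4^c$ lie in level sets of a linear function with positive coefficients, so they are antichains of size at least $3$. They must be the two middle layers of the cube. Hence $m=6$, the $F_i$ are triples, and every element lies in exactly two of them, with a different pair for each element.

Take a place over $\gamma(F_i)=0$. Since $k_{F_i}>0$, each $x\in\Omega_U$ satisfies $v(x)=\one_{F_i^c}$ or $v(Hx)=\one_{F_i}$. By Lemma \ref{boundary}(2), each alternative holds for at most one $x$. As $|\Omega_U|\ge2$, both occur. So for each of the codes $V$ and $U^\perp$, the restriction to $F_i$ is connected and some non-zero vector vanishes on $F_i$. Regard the six coordinate functionals as distinct points of a projective space. Then each triple $F_i$ is collinear and does not span. The points are thus the six intersection points of four lines in general position in a plane. This configuration is projectively unique, so $V\simeq U^\perp$.
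\end{proof}

A \emph{parallelogram} is a quadruple $x,\ x+a,\ x+b,\ x+a+b$ in $\mathcal L$ with $a,b\ne0$.

\begin{proposition}\label{key}
Let $U,V$ be $3$-connected codes on $E$.
\begin{enumerate}
\item[(a)] If $\Omega_U$ contains a parallelogram, then $U\simeq U^\perp$ or $U$ is a Reed--Solomon code.
\item[(b)] If $\Delta_U=\Delta_V$, then $V\simeq U$, or $V\simeq U^\perp$, or $U$ and $V$ are Reed--Solomon codes with the same nodes.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements by induction on $m$. Let $n=\dim U$, and in (a) put $V=U$.

\emph{The root system.} Call the elements $\pm\alpha_v\in\mathcal L$, for $v$ over $\Delta_U$, \emph{roots}. By Lemma \ref{fold}, each root is a difference of two points of $\Omega_U$, and also of two points of $\Omega_V$. Give the span of $\Omega_U\cup\Omega_V$ a $G$-invariant inner product. If $\tau\in I_v$ acts non-trivially on this span, then $\tau-1$ has range $\Q\alpha_v$, so $\tau$ is the reflection in $\alpha_v$. These reflections generate the action of $G$. The roots form a single orbit, and we normalize $\la\alpha,\alpha\ra=2$. Then, for $x\in\Omega_U$ and a root $\alpha$,
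\begin{equation}\label{minus}
\la x,\alpha\ra\in\{0,\pm1\},\qquad x+\alpha\in\Omega_U\iff\la x,\alpha\ra=-1,
\end{equation}
and likewise for $V$. Any two points of $\Omega_U$ are joined by a chain in $\Omega_U$ whose steps are roots. The span $\mathcal R$ of the roots is an irreducible representation of $G$, because an invariant subspace either contains a given root or is orthogonal to it.

For $j\in E$, fix a place $v$ over $\gamma_j=0$ and an index $i\ne j$, and put $h_j(x)=v(x_j/x_i)$. This is a linear functional on $\mathcal L$. By Lemma \ref{boundary}(3), it takes exactly the values $0$ and $1$ on each of $\Omega_U$ and $\Omega_V$.

\emph{Proof of} (a). Fix any $j$. The conjugates of the side $a$ span $\mathcal R$, so after conjugating the parallelogram we have $h_j(a)\ne0$. Since $h_j$ takes only two values on $\Omega_U$, we get $h_j(b)=0$. Thus $b$ is a difference within each of the two levels of $h_j$. By Lemmas \ref{boundary}(3) and \ref{common}, $U\bs j$ and $U/j$ have a common branch divisor. By Lemma \ref{skel}, its partition has at least four parts and is hinged for both minors. Lemma \ref{elem}(3) and the $3$-connectivity of $U$ force all the parts to be singletons. Therefore
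\begin{equation}\label{minors}
U\bs j\text{ and }U/j\text{ are $3$-connected and have the same branch divisor.}
\end{equation}
Their dimensions are $n$ and $n-1$, so the induction hypothesis leaves two cases.

Suppose that both minors are Reed--Solomon codes with nodes $z$. After rescaling, $U\bs j=RS_n(z)$ and $U/j=p(z)RS_{n-1}(z)$, where $\deg p<n$ and $p(z)$ has no zero entry. Polynomials of degree at most $n$ are determined by their values at the nodes. So the inclusion $U/j\subset U\bs j$ gives, successively, $\deg(z^kp)<n$ for $k=1,\dots,n-2$. Thus $\deg p\le1$. The coordinate $x_j$ is then a multiple of evaluation at the root of $p$ in $\PP^1$, and $U$ is a Reed--Solomon code.

Suppose instead that $\omega\,(U/j)=(U\bs j)^\perp$ for some $\omega$ without zero entries. Then $m=2n$. The radical of the form $\sum_{i\ne j}\omega_ix_ix_i'$ on $U$ contains $\{x_j=0\}$, so this form equals $-\omega_jx_jx_j'$ for some number $\omega_j$. We have $\omega_j\ne0$, because a non-degenerate form in dimension $2n-1$ has no isotropic subspace of dimension $n$. Hence $\omega U=U^\perp$.

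\emph{Proof of} (b). By Lemma \ref{RS}, we may assume that neither code is a Reed--Solomon code.

Suppose first that neither $\Omega_U$ nor $\Omega_V$ contains a parallelogram. Let $x$, $x+\alpha$, $x+\beta\in\Omega_U$, where $\alpha\ne\beta$ are roots. By \eqref{minus}, $\la\alpha,\beta\ra$ is $0$ or $1$. The value $0$ would put $x+\alpha+\beta$ in $\Omega_U$. So the value is $1$, and $\alpha-\beta$ is a root. It follows that $\Omega_U=\{x^{(1)},\dots,x^{(N)}\}$ is a regular simplex whose differences are exactly the roots. The same is true of $\Omega_V$, with the same $N$. The $N-1$ edges that leave a vertex of $\Omega_V$ are roots $x^{(p)}-x^{(q)}$ with pairwise inner products $1$. So they all have the same $p$ or all have the same $q$. Hence $\Omega_V$ is a translate of $\Omega_U$ or of $\Omega_{U^\perp}=\gamma-\Omega_U$, and Lemma \ref{translate} applies.

By symmetry, it remains to consider the case when $\Omega_U$ contains a parallelogram. By the proof of (a) and Lemma \ref{RS}, we have $m=2n$, and for every $j$ the minors in \eqref{minors} satisfy $U/j\simeq(U\bs j)^\perp$ and are not Reed--Solomon codes. As $\Omega_U$ lies on a sphere, $\dim\mathcal R\ge2$. By irreducibility there are roots $\alpha,\beta,\alpha+\beta$. Since $h_j$ takes values in $\{0,\pm1\}$ on the roots, it vanishes on one of these three. That root is a difference within a level of $\Omega_U$ and within a level of $\Omega_V$. By Lemmas \ref{boundary}(3), \ref{common} and \ref{skel}, one of $V\bs j$, $V/j$ is $3$-connected and has the same branch divisor as $U\bs j$. By induction,
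\[
\text{for every $j$, one of $V\bs j$, $V/j$ is equivalent to one of $U\bs j$, $U/j$.}
\]

If $\dim V\ne n$, we may replace $V$ by $V^\perp$ and assume that $\dim V=n-1$. Then $V\bs j\simeq U/j$ for every $j$. So the space $\{d:dV\subset U\}$ contains, for each $j$, a vector whose only zero is at $j$. The ratio $z$ of two general vectors of this space has distinct entries, and $\dim(V+zV)\le n$. By Lemma \ref{elem}(4), $V$ is a Reed--Solomon code, which was excluded.

So $\dim V=n$, and for each $j$ we have $V\bs j\simeq U\bs j$ or $V/j\simeq U/j$. After dualizing both codes if necessary, the first alternative holds for two indices $i$ and $j$. The restriction of $U$ to $E\setminus\{i,j\}$ is connected and has dimension $n$. By Lemma \ref{elem}(1), the two rescalings agree there up to a constant, so they combine into one rescaling $d$. The codes $V$ and $dU$ are graphs over the same code on $E\setminus\{i,j\}$, with the same $i$-th and $j$-th coordinates. Thus $V=dU$.
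\end{proof}

\subsection{Sufficiency}
We can now complete the proofs of the two theorems.

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $U$ be the code of $\F$, and take $(x,y)$ from Lemma \ref{fiber}. Suppose that another pair $(x',y')$ has the same product. Then $x'-x=y-y'\ne0$ in $\mathcal L$, so $U$ and $\bar U$ have a common branch divisor $\Delta$, by Lemma \ref{common}. Let $\mathscr P=\mathscr P(\Delta)$ and $W=U_{\mathscr P}$. By Lemma \ref{skel}, $W$ and $\bar W$ are $3$-connected and have the same branch divisor. They also have the same dimension, which is at least $2$. So Proposition \ref{key}(b) gives $\bar W\simeq W$ or $\bar W\simeq W^\perp$. By Lemma \ref{elem}(2), this contradicts condition (2).

Hence, outside a proper algebraic subset of $U\times\bar U$, the point $[xy]$ determines $([x],[y])$. A non-zero polynomial on $U\times\bar U$ is non-zero at $(x,\bar x)$ for almost every $x$. For such $x$, the equality $x'\bar x'=x\bar x$ implies that $x'$ is a multiple of $x$, and the factor is unimodular.
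\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{real}]
Now $\bar U=U$. Take $(x,y)$ from Lemma \ref{fiber}. A pair with the same product, other than $(x,y)$ and $(y,x)$, would give a parallelogram in $\Omega_U$. By Proposition \ref{key}(a), $U\simeq U^\perp$ or $U$ is a Reed--Solomon code. In either case the products of pairs of vectors of $U$ span a space of dimension at most $2n-1$, so $\F$ would be thin. As in the previous proof, for almost every $x$ the equality $x'\bar x'=x\bar x$ forces $x'$ to be a multiple of $x$ or of $\bar x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comp}]
Necessity is contained in Theorem \ref{main}. For sufficiency, we may discard repeated directions. As $\F$ is not thin, $m\ge2n$. If $\kappa(F)=1$, the complement property makes $F$ or $F^c$ a singleton. So $\F$ is its only skeleton of rank at least $2$.

Suppose that \eqref{pp} fails for a partition with ranks $r_1\ge\dots\ge r_k$. Then $2\le r_1\le n-1$. Let $s\ge2$ be the first index with $r_1+\dots+r_s\ge n$. The first $s-1$ parts do not span. Neither do the others, because
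\[
\sum_{i\ge s}r_i\le\big(2n-1-(r_1-1)-(r_s-1)\big)-(n-r_s)=n+1-r_1<n .
\]
This contradicts the complement property. So Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
The code $U$ is spanned by the sequences $(\lambda_i^l)_{l=0}^L$. In case (a), the samples at the times $0,\dots,L-1$ have the complement property. In case (b), the squared samples satisfy a fixed linear recurrence of order at most $n^2$, so we may increase $L$ at will. Any $n$ times in arithmetic progression give a basis. By van der Waerden's theorem, the samples at $0,\dots,L-1$ again have the complement property when $L$ is large. We now apply Corollary \ref{comp}.

By the Vandermonde determinant, the matrices $ff^*$ span a space whose dimension is the smaller of $L+1$ and the number of distinct products $\lambda_i\bar\lambda_j$. This identifies the thin case.

Let $\Lambda$ be the spectrum. It is symmetric about a line through the origin exactly when $\bar\Lambda=\theta\Lambda$ for some $\theta$, which is necessarily unimodular. In that case $\bar U=(\theta^l)_l\,U$, and the frame is essentially real. Conversely, let $\bar U=dU$. The restrictions of $U$ to $\{0,\dots,L-1\}$ and to $\{1,\dots,L\}$ are the same connected code. By Lemma \ref{elem}(1), $d_{l+1}/d_l$ is a constant $\theta$, and so $\bar\Lambda=\theta\Lambda$.
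\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMT} A.~Aldroubi, C.~Cabrelli, U.~Molter, and S.~Tang, \emph{Dynamical sampling}, Appl. Comput. Harmon. Anal., 42 (2017).

\bibitem{AKT} A.~Aldroubi, I.~Krishtal, and S.~Tang, \emph{Phaseless reconstruction from space-time samples}, arXiv:1706.05360.

\bibitem{BCE} R.~Balan, P.~Casazza, and D.~Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal., 20 (2006).

\bibitem{BH1} R.~Beinert and M.~Hasannasab, \emph{Phase retrieval via polarization in dynamical sampling}, arXiv:2102.00536.

\bibitem{BH2} R.~Beinert and M.~Hasannasab, \emph{Phase retrieval and system identification in dynamical sampling via Prony's method}, arXiv:2103.10086.

\bibitem{Be} D.~I. Bernstein, \emph{Generic symmetry-forced infinitesimal rigidity: translations and rotations}, SIAM J. Appl. Algebra Geom., 6 (2022).

\bibitem{Co} R.~Connelly, \emph{Generic global rigidity}, Discrete Comput. Geom., 33 (2005).

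\bibitem{DSW} G.~Denham, M.~Schulze, and U.~Walther, \emph{Matroid connectivity and singularities of configuration hypersurfaces}, Lett. Math. Phys., 111 (2021).

\bibitem{Ed} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970.

\bibitem{FMNW} M.~Fickus, D.~G. Mixon, A.~A. Nelson, and Y.~Wang, \emph{Phase retrieval from very few measurements}, Linear Algebra Appl., 449 (2014).

\bibitem{GHT} S.~J. Gortler, A.~D. Healy, and D.~P. Thurston, \emph{Characterizing generic global rigidity}, Amer. J. Math., 132 (2010).

\bibitem{He} B.~Hendrickson, \emph{Conditions for unique graph realizations}, SIAM J. Comput., 21 (1992).

\bibitem{HRWX} M.~Huang, Y.~Rong, Y.~Wang, and Z.~Xu, \emph{Almost everywhere generalized phase retrieval}, Appl. Comput. Harmon. Anal., 50 (2021).

\bibitem{JJ} B.~Jackson and T.~Jord\'an, \emph{Connected rigidity matroids and unique realizations of graphs}, J. Combin. Theory Ser. B, 94 (2005).

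\bibitem{KKT} L.~Kayser, A.~Kretschmer, and S.~Telen, \emph{Logarithmic discriminants of hyperplane arrangements}, Le Matematiche, 80 (2025).

\bibitem{Kr} T.~Kr\"amer, \emph{Characteristic cycles and the microlocal geometry of the Gauss map, I}, Ann. Sci. \'Ec. Norm. Sup\'er., 55 (2022).

\bibitem{LY} L.~Lov\'asz and Y.~Yemini, \emph{On generic rigidity in the plane}, SIAM J. Algebraic Discrete Methods, 3 (1982).

\bibitem{OT} P.~Orlik and H.~Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math., 120 (1995).

\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Va} A.~Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math., 97 (1995).

\bibitem{Xu} Z.~Xu, \emph{The minimum number of measurements for almost-everywhere complex phase retrieval}, arXiv:2608.15003.

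\end{thebibliography}

\end{document}
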